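\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mdr}{\operatorname{mdr}}
\newcommand{\eps}{\varepsilon}

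\title[The threshold $4/9$ for the generic splitting type]{The threshold $4/9$ for the generic splitting type\\ of large line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The logarithmic bundle of an arrangement of $d$ complex lines restricts to a general line as $\cO(-k)\oplus\cO(k+1-d)$, with $2k\le d-1$. The intersection lattice is known to determine $k$ when $k\le8$, and there are infinitely many counterexamples with $9k=4d-3$. We prove that for large $d$ the lattice determines $k$ in the whole range $9k<4d-3$, provided that one of four conditions holds: half of the lines lie in boundedly many pencils; there are at most $\eps d^2$ points of multiplicity at least four; some realization is dual to points on a curve of bounded degree; or some realization has bounded height, over a number field of any degree. The range is optimal under each of these conditions. For the same lattices we obtain Terao's conjecture for exponents with $5d_1<4d_2+10$.

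The proof shows that the invariant lines of the minimal derivation form a pencil or lie in three pencils. It uses incidence theorems, Bogomolov--Sommese vanishing, and a positivity argument averaged over Galois conjugates. For three pencils, the expansion of the derivation along the sides of the triangle reduces the problem to Kneser's theorem.
\end{abstract}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction}
%======================================================================

Let $\cA$ be an arrangement of $d$ lines in $\PP^2=\PP^2_\CC$, with intersection lattice $L(\cA)$. Denote by $\mdr(\cA)$ the least degree of a derivation of $\CC[x,y,z]$ that is tangent to every line of $\cA$ and is not a multiple of the Euler derivation $E$. The logarithmic bundle of $\cA$, normalized by $c_1=1-d$, has generic splitting type $\cO(-k)\oplus\cO(k+1-d)$, where
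\[
k=k(\cA)=\min\Bigl\{\mdr(\cA),\Bigl\lfloor\tfrac{d-1}2\Bigr\rfloor\Bigr\};
\]
see \cite[Prop.~2.1]{AS16}. Cook, Harbourne, Migliore and Nagel asked whether $L(\cA)$ determines $k(\cA)$ \cite[Question~7.12]{CHMN18}. This would imply Terao's freeness conjecture for line arrangements.

After the work of Dimca and Pokora on $d\le13$ \cite{DP26}, Anghel and Stan gave a positive answer for $d\le16$, and for any $d$ when $k\le6$ \cite{AS16}. They later reached $d\le20$, and $k\le8$ for any $d$ \cite{AS18,AS20}. In general the answer is negative, as Anghel, Anghel and Stan showed \cite{AAS26}. The case $n=2$ of \cite[Thm.~1.2]{AAS26} gives, for every $e\ge2$, two arrangements with the same lattice and
\begin{equation}\label{eq:examples}
d=9e+3,\qquad k(\cA)=4e+1<k(\cB).
\end{equation}
These examples satisfy $9k(\cA)=4d-3$. Between the bounded range $k\le8$ and this line there is a wide gap. We close it for large lattices that satisfy at least one of the following conditions, in which $n$ is a positive integer and $\eps>0$.
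\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item There are $n$ points such that at least $d/2$ of the lines pass through one of them.
\item There are at most $\eps d^2$ points of multiplicity $\ge4$.
\item In some realization, the points dual to the lines lie on a curve of degree $\le n$, which may be reducible.
\item In some realization, the points dual to the lines are algebraic, of absolute logarithmic Weil height $\le n$.
\end{enumerate}
Condition (H4) puts no bound on the degree of the field of definition. It covers, for instance, all arrangements whose coefficients are sums of boundedly many roots of unity.

\begin{theoremA}
There is an absolute constant $\eps>0$, and for every $n$ an integer $d_0$, with the following property. Let $\cA$ and $\cB$ be arrangements of $d\ge d_0$ lines with the same lattice, and suppose that this lattice satisfies one of \textup{(H1)--(H4)}. If
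\[
9\min\{k(\cA),k(\cB)\}<4d-3,
\]
then $k(\cA)=k(\cB)$.
\end{theoremA}

The strict inequality cannot be relaxed under any of the four conditions. Call an arrangement \emph{triangular} if each of its lines passes through one of three non-collinear points \cite{MV23}. The examples \eqref{eq:examples} are triangular, they have only three points of multiplicity $\ge4$, and the lines of $\cA$ have height $0$. So for large $e$ they satisfy all of (H1)--(H4) with $n=3$.

Theorem A rests on a structure theorem. Take a derivation of degree $\mdr(\cA)$ tangent to $\cA$, regard it as a twisted vector field on $\PP^2$, and divide it by the equation of its divisor of zeros. The lines of $\cA$ that are invariant under the resulting field form a \emph{core} of $\cA$. A core has at least $d-\mdr(\cA)$ lines.

\begin{theoremB}
Let $\rho_0<\frac12$. There is $\eps>0$, and for every $n$ an integer $d_0$, with the following property. Let $\cA$ have $d\ge d_0$ lines and $k(\cA)\le\rho_0d$. Suppose that $L(\cA)$ satisfies one of \textup{(H1)--(H3)}, or that it satisfies \textup{(H4)} and $\rho_0\le\frac49$. Then every core of $\cA$ is a pencil or is triangular.
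\end{theoremB}

\begin{theoremC}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $d$ and a lattice as in Theorem A, if one realization is free with exponents $d_1\le d_2$ and $5d_1<4d_2+10$, then every realization is free.
\item Let $\cA$ be as in Theorem B and defined over $\mathbb R$, and let $m$ be the largest multiplicity of a point. Then every complex arrangement $\cB$ with lattice $L(\cA)$ has $k(\cB)=d-m$.
\end{enumerate}
\end{theoremC}

For arbitrary lattices, Terao's conjecture is known for $d_1\le9$ \cite[Cor.~1.3]{AS20} and for $d_2\ge2d_1-3$ \cite[Cor.~5.4]{Abe14}. Part (a) lowers the ratio $2$ to $\frac54$ for the lattices considered here. Part (b) shows that under (H1)--(H3) real arrangements give no counterexample up to any fixed ratio $k/d<\frac12$.

We have not been able to remove the conditions (H1)--(H4), and our proof gives no explicit value of $d_0$. Section~\ref{sec:remarks} isolates what is missing.

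\subsection*{Strategy}
\emph{Reduction (\S\ref{sec:core}).} It is enough to study a core. It consists of $N$ lines that are invariant under a foliation of degree $s$, with $s/N\le k/d$.

\emph{Three pencils (\S\ref{sec:three}).} A foliation tangent to a triangular arrangement is a syzygy $f_1P_1+f_2P_2+f_3P_3=0$ between the equations of the three pencils. When the syzygy is expanded in powers of one coordinate, nearby coefficients turn out to be proportional. Below the threshold this forces one $P_i$ to be constant. Kneser's theorem then provides enough closed configurations to transport the syzygy to any other realization.

\emph{Large pencils (\S\S\ref{sec:heavy}--\ref{sec:height}).} Each of (H1)--(H4) implies that almost all lines of a core lie in pencils of size comparable to $N$. The main case is (H4). There we show that, on average over the embeddings of the number field, the lines through a typical multiple point behave as if they were pairwise independent. A Gram matrix inequality forbids this for five lines.

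\emph{From many pencils to three (\S\ref{sec:many}).} Three pencils with many triple points define a group law on each of them, and a line can take part in essentially one such law. Counting points on lines then leaves exactly three pencils.

\subsection*{Computer assistance}
None is used. The results that we quote from \cite{AS16} and \cite{AAS26} are also proved there by hand.

\subsection*{Conventions}
The degree of a derivation is that of its coefficients. We write $m_p$ for the multiplicity of a point $p$, and $t_+=\max\{t,0\}$. In \S\S\ref{sec:heavy}--\ref{sec:many} we work in the dual plane, where the lines of an arrangement are points and its multiple points are lines.

%======================================================================
\section{Preliminaries}\label{sec:prelim}
%======================================================================

\subsection{Invariant lines}
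A derivation $\theta$ of degree $s$ is \emph{saturated} if the section of $T_{\PP^2}(s-1)$ that it defines has finitely many zeros. For $s=0$ its invariant lines form a pencil. In this subsection $\theta$ is saturated and $s\ge1$.

On an invariant line, $\theta$ induces a nonzero section of $\cO(s+1)$. The invariant lines through a point $[v]$ divide the nonzero form $\det(E,\theta,v)$, of degree $s+1$. Therefore:
\begin{equation}\label{eq:basic}
\begin{gathered}
\text{an invariant line meets the other invariant lines in at most $s+1$ points,}\\
\text{and at most $s+1$ invariant lines pass through a point.}
\end{gathered}
\end{equation}

The next lemma is a weak form of Abe's bound for multiarrangements \cite{Abe13}.

\begin{lemma}\label{lem:collinear}
At most $2s+j+2$ invariant lines meet a given set of $j\ge1$ collinear points.
\end{lemma}
\begin{proof}
Put the points on the line at infinity. In the affine plane $\theta$ is a polynomial field $X$ of degree $e\le s+1$; let $X^+$ be its part of degree $e$. The affine lines through the $i$-th point are the level sets of a linear form $\lambda_i$. If $m_i$ of them are invariant, their product divides $X(\lambda_i)$, so
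\begin{equation}\label{eq:top}
\lambda_i^{m_i}\ \text{ divides }\ X^+(\lambda_i).
\end{equation}
If the two components of $X^+$ are not proportional, their Jacobian is a nonzero form of degree $2e-2$ divisible by every $\lambda_i^{(m_i-1)_+}$. Then $\sum m_i\le2s+j$. Otherwise $X^+=Fv$ with $v$ constant, and $\lambda_i^{m_i}$ divides $F$ for all $i$ with at most one exception. Then $\sum m_i\le2s+2$ by \eqref{eq:basic}. It remains to add the line at infinity.
\end{proof}

For $N=19$ and $s=8$ the following inequality is in \cite[\S4.1]{AS20}, where it is obtained in the same way.

\begin{lemma}\label{lem:BS}
Let $\cC$ be a set of $N$ invariant lines, and let $t\in(0,1]$ be rational. Then
\[
(tN-s-2)_+^2\le\sum_p(tm_p-2)_+^2,
\]
where $p$ runs over the multiple points of $\cC$.
\end{lemma}
\begin{proof}
Blow up the points with $m_p\ge3$. Let $H$ be the pull-back of a line, $E_p$ the exceptional curves, and $\Delta$ the reduced total transform of $\cC$, which has simple normal crossings. Let $\omega\in H^0(\Omega^1_{\PP^2}(s+2))$ define the foliation, and let $Q$ be the equation of $\cC$.

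Since the lines are invariant, $\omega/Q$ is logarithmic at their generic points. Since $\omega$ vanishes at $p$, its pull-back, regarded as a logarithmic form, vanishes to order $\ge2$ along $E_p$, while $Q$ vanishes to order $m_p$. So $\omega/Q$ embeds the line bundle
\[
M=(N-s-2)H-\sum(m_p-2)E_p
\]
in $\Omega^1(\log\Delta)$. By the Bogomolov--Sommese theorem \cite[Cor.~6.9]{EV92}, a line bundle contained in $\Omega^1(\log\Delta)$ has Iitaka dimension at most $1$. Thus $M$ is not big.

Put $M_t=(tN-s-2)H-\sum(tm_p-2)_+E_p$. Then $M-M_t$ is $1-t$ times the strict transform of $\cC$, plus a nonnegative combination of the $E_p$. So $M_t$ is not big either. If the inequality failed we would have $M_t^2>0$ and $M_tH>0$, and $M_t$ would be big by Riemann--Roch.
\end{proof}

\subsection{Incidence theorems}
We use four results, all over $\CC$.
\begin{enumerate}[label=\textup{(I\arabic*)},leftmargin=3em]
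\item For $N$ points in the plane and $j\ge2$, there are $O(N^2/j^3+N/j)$ lines containing at least $j$ of the points. This is the complex Szemer\'edi--Trotter theorem \cite{Tot15,Zah15}.
\item For every $\eta>0$, the number of incidences between $a$ points of $\CC^2$ and the graphs of $b$ M\"obius transformations is $O_\eta(a^{3/5+\eta}b^{4/5}+a+b)$. This is the case of three degrees of freedom in \cite{SSZ18}.
\item Identify the affine map $t\mapsto\alpha t+\beta$, $\alpha\ne0$, with the point $(\alpha,\beta)$. If $W$ is a finite set of such maps with at most $M$ on a line, then $g_1^{-1}g_2=g_3^{-1}g_4$ has $O(M^{1/2}|W|^{5/2}+M|W|^2)$ solutions in $W$ \cite[Thm.~2.1]{PRRW22}.
\item Choose at most $N$ points on each of three irreducible plane curves $\Gamma_1,\Gamma_2,\Gamma_3$ of degree $\le n$, not necessarily distinct. Unless $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ is a line or a cubic, there are $O_n(N^{11/6})$ collinear triples of distinct points, one from each set \cite[\S6]{RSZ16}.
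\end{enumerate}

The first consequence is a projective form of Elekes's theorem on rich lines in a grid; compare \cite[\S2]{PRRW22}.

\begin{lemma}\label{lem:elekes}
Let $L\ne L'$ be lines, and let $X\subset L\setminus L'$, $X'\subset L'\setminus L$ and $W\subset\PP^2\setminus(L\cup L')$ have at most $N$ points each. If every line contains $o(N)$ points of $W$, then $X\times X'\times W$ contains $o(N^2)$ collinear triples.
\end{lemma}
\begin{proof}
Let $L$ be the $y$-axis and $L'$ the line at infinity, so that $X$ is a set of intercepts and $X'$ a set of slopes. The line of slope $t$ through $w=(w_1,w_2)$ has intercept $g_w(t)=-w_1t+w_2$.

Suppose there are $\delta N^2$ collinear triples, with $\delta>0$ fixed. By Cauchy--Schwarz there are at least $\delta^2N^3$ triples $(x,w,w')\in X\times W^2$ with $g_w^{-1}(x),g_{w'}^{-1}(x)\in X'$. Hence for at least $\delta^2N^2/2$ pairs $(w,w')$ the graph of $g_w^{-1}g_{w'}$ contains at least $\delta^2N/2$ points of $X'\times X'$. By (I1) there are only $O_\delta(N)$ such graphs. By Cauchy--Schwarz again, the equation in (I3) has at least $c_\delta N^3$ solutions, with $c_\delta>0$. This contradicts (I3).
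\end{proof}

For a set $F$ of one or two points on a line $L$, let $T_F$ be the group formed by the identity and the automorphisms of $L$ whose set of fixed points is $F$. Clearly $T_F\cap T_{F'}=\{1\}$ if $F\ne F'$. If $L,L',L''$ are distinct lines and $F=\{L\cap L',L\cap L''\}$, then two projections $L\to L'$ from different points of $L''\setminus(L\cup L')$ agree exactly on $F$. So all these projections lie in one coset $gT_F$.

\begin{lemma}\label{lem:twogroups}
Let $F_1\ne F_2$. For $i=1,2$ let $S_i\subset g_iT_{F_i}$ be a set of at most $N$ isomorphisms from $L$ to a line $L_i$, and let $X_i\subset L_i$ have at most $N$ points. Put $t_i(x)=|\{\sigma\in S_i:\sigma(x)\in X_i\}|$. Then
\[
\sum_{x\in L}t_1(x)t_2(x)=O(N^{2.9}).
\]
\end{lemma}
\begin{proof}
The maps $\sigma_2\sigma_1^{-1}$ with $\sigma_i\in S_i$ are pairwise distinct, since $T_{F_1}\cap T_{F_2}=\{1\}$. The sum counts the incidences between their graphs and $X_1\times X_2$. Apply (I2) with $a,b\le N^2$.
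\end{proof}

%======================================================================
\section{Reduction to cores}\label{sec:core}
%======================================================================

We need the following part of \cite[Thm.~3.1]{AS16}.

\begin{lemma}\label{lem:core}
Let $r=\mdr(\cA)$, let $\cC$ be a core of $\cA$, and let $\theta$, of degree $s$, be the saturated derivation that defines it. Then $N=|\cC|$ equals $d-(r-s)$. If $L(\cB)\cong L(\cA)$ and $\cC'\subseteq\cB$ corresponds to $\cC$, then
\[
\mdr(\cB)\le\mdr(\cC')+r-s .
\]
\end{lemma}
\begin{proof}
Modulo $E$, the minimal derivation is $g\theta$ with $\deg g=r-s$. Every line of $\cA\setminus\cC$ divides $g$. Conversely, $\theta$ times the product of these lines is tangent to $\cA$, so by minimality their number is $r-s$. For the inequality, multiply a minimal derivation of $\cC'$ by the equations of the lines of $\cB\setminus\cC'$.
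\end{proof}

If $k(\cA)\le\rho_0d$ with $\rho_0<\frac12$ and $d$ is large, then $k(\cA)=r$, and the lemma gives
\begin{equation}\label{eq:coresize}
N\ge d/2,\qquad s\le\rho_0N .
\end{equation}
Moreover $9r<4d-3$ implies $9s<4N-3$.

%======================================================================
\section{Three pencils}\label{sec:three}
%======================================================================

Throughout this section $\theta$ is saturated of degree $s\ge1$, and $\cC$ is a triangular arrangement of $N\ge2s+7$ invariant lines.

\subsection{The syzygy}
Take the three centres to be the coordinate points. Apart from the sides of the triangle, the lines of $\cC$ are
\[
y=u_1z\quad(u_1\in B_1),\qquad z=u_2x\quad(u_2\in B_2),\qquad x=u_3y\quad(u_3\in B_3),
\]
where $B_i\subset\CC^*$ and $\sum|B_i|\ge N-3\ge2s+4$. Three such lines, one from each pencil, are concurrent if and only if $u_1u_2u_3=1$.

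The three sides are invariant. Indeed, if $z=0$ were not, then in the chart $z=1$ we would have $X^+=F\cdot(x\partial_x+y\partial_y)$ with $\deg F=s$. Then \eqref{eq:top} would give $|B_1|+|B_2|\le s+2$, and $\sum|B_i|\le2s+3$ by \eqref{eq:basic}.

So $\theta=xq_1\partial_x+yq_2\partial_y+zq_3\partial_z$, with forms $q_i$ of degree $D=s-1$. As in \cite{MV23} and \cite[Lemma~2.2]{AAS26}, put
\[
p_1=q_2-q_3,\qquad p_2=q_3-q_1,\qquad p_3=q_1-q_2,\qquad p_1+p_2+p_3=0 .
\]
By saturation the $p_i$ are nonzero and pairwise coprime. A line of the $i$-th pencil, other than a side, is invariant if and only if it divides $p_i$. Let $A_i\supseteq B_i$ be the set of parameters of all these lines. Then $|A_i|\le D$, and hence $|B_i|\ge6$.

On a line $u_1\in A_1$, the form $p_2=-p_3$ is nonzero of degree $D$, and it vanishes where the line meets the lines of $B_2$ and $B_3$. Thus
\begin{equation}\label{eq:popular}
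\bigl|\{(u_2,u_3)\in B_2\times B_3:u_1u_2u_3=1\}\bigr|\ge|B_2|+|B_3|-D>0\qquad(u_1\in A_1),
\end{equation}
and similarly for the other two pencils.

Write $p_i=f_iP_i$, where $f_i$ is the product of the lines of $A_i$, each with its multiplicity in $p_i$. So $f_1\in\CC[y,z]$, $f_2\in\CC[x,z]$ and $f_3\in\CC[x,y]$. Put
\[
a_i=\deg f_i,\qquad\delta_i=\deg P_i=D-a_i,\qquad\kappa=a_1+a_2+a_3-2D=D-\delta_1-\delta_2-\delta_3>0 .
\]

\subsection{Expansion along a side}

\begin{lemma}\label{lem:slices}
Let $t$ be one of $x,y,z$, and write $\Theta=(p_1,p_2,p_3)=\sum_it^i\Theta_i$, where $\Theta_i$ is a triple of forms in the other two variables. If $0<j-i<\kappa$, then $\Theta_i\wedge\Theta_j=0$.
\end{lemma}
\begin{proof}
By symmetry take $t=z$, and write $\Theta_i=(p_{1i},p_{2i},p_{3i})$. The entries add up to zero, so the three minors of $\Theta_i,\Theta_j$ agree up to sign with $\Delta=p_{1i}p_{2j}-p_{1j}p_{2i}$. Since $f_3$ divides $p_{3i}$ and $p_{3j}$, it divides $\Delta$. Since $p_1\in(y,z)^{a_1}$ and $p_2\in(x,z)^{a_2}$, the form $\Delta$ is also divisible by $y^{(a_1-j)_+}$ and by $x^{(a_2-j)_+}$. These three factors are coprime, and their total degree is at least $2D+\kappa-2j$. This exceeds $\deg\Delta=2D-i-j$.
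\end{proof}

\begin{proposition}\label{prop:constant}
If $\kappa>D/4$, then one of $P_1,P_2,P_3$ is constant.
\end{proposition}
\begin{proof}
The hypothesis says that $\delta_1+\delta_2+\delta_3<3\kappa$. We may assume that $\delta_1$ is the smallest, so $\delta_1<\kappa$. Suppose that $P_1$ has an irreducible factor $F$.

\emph{Step 1: no side divides $p_1$, and $F$ involves all three variables.} Suppose that a line $\ell$ through $(0{:}0{:}1)$ divides $p_1$. On $\ell$, the nonzero form $p_2=-p_3$ vanishes to order $\ge a_3$ at $(0{:}0{:}1)$. It is also divisible by $f_2|_\ell$, which does not vanish at that point. So $a_2+a_3\le D$, contradicting $\kappa>0$. The same holds for lines through $(0{:}1{:}0)$. This excludes the sides. The remaining lines through $(1{:}0{:}0)$ do not divide $P_1$, by the definition of $f_1$.

\emph{Step 2: for each $t\in\{x,y,z\}$ there is an integer $l\ge\kappa$ such that $F$ divides $\sum_{i<l}t^i\Theta_i$.} Let $j$ be the least index with $\Theta_j\ne0$ and $\Theta_{j+1}=\dots=\Theta_{j+\kappa-1}=0$, and put $l=j+\kappa$. We have $\Theta_0\ne0$, and consecutive nonzero terms among $\Theta_0,\dots,\Theta_j$ are less than $\kappa$ apart. Let $\mathbb K$ be the field of rational functions in the two variables other than $t$. By Lemma~\ref{lem:slices},
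\[
\sum_{i<l}t^i\Theta_i=h\,\Theta_0,\qquad h\in\mathbb K[t],\quad\deg_th=j .
\]
The first entry $G=hp_{10}$ of this triple is a polynomial, $p_{10}\ne0$ by Step 1, and
\[
f_1P_1\equiv G\pmod{t^{j+\kappa}} .
\]
It suffices to show that $F$ divides $G$. For then $F$ divides $h$ in $\mathbb K[t]$, and Gauss's lemma applies to each entry of $h\Theta_0$.

If $t=x$, then $\deg_x(f_1P_1)\le\delta_1<\kappa$, so $G=f_1P_1$. If $t$ is $y$ or $z$, differentiate the congruence with respect to $x$. As $f_1$ does not involve $x$, we get $f_1\partial_xP_1\equiv\partial_xG$, and therefore
\[
P_1\,\partial_xG-G\,\partial_xP_1\equiv0\pmod{t^{j+\kappa}} .
\]
The left side has degree at most $\delta_1+j<j+\kappa$ in $t$, so it is zero. Hence $G/P_1\in\CC(y,z)$. Since $F$ involves $x$, it divides $G$.

\emph{Step 3: $a_2,a_3\ge2\kappa$.} If $\delta_2<\kappa$, then $\deg_yp_2<\kappa$, and Step 2 with $t=y$ shows that $F$ divides $p_2$. This is impossible, as $p_1$ and $p_2$ are coprime. So $\delta_2\ge\kappa$, and likewise $\delta_3\ge\kappa$. Now use $a_2=\kappa+\delta_1+\delta_3$ and $a_3=\kappa+\delta_1+\delta_2$.

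\emph{Step 4: counting zeros on $\Gamma=\{F=0\}$.} Let $v$ denote the order of vanishing of a form at a point of the normalization of $\Gamma$. We claim that
\begin{equation}\label{eq:local}
v(P_2)+v(P_3)\ge\kappa\bigl(v(x)+v(y)+v(z)\bigr).
\end{equation}
On $\Gamma$ we have $p_2=-p_3\not\equiv0$. By Step 2, for each $t$, both $p_2$ and $p_3$ agree on $\Gamma$ with a sum of some of their own terms, all divisible by $t^\kappa$. In particular $v(p_2)=v(p_3)\ge\kappa v(t)$. Let $c\in\PP^2$ be the image of the point.
\begin{itemize}[leftmargin=*]
\item If $c$ is not on $x=0$, then $v(x)=0$. If $v(z)>0$, then $f_2(c)\ne0$, so $v(P_2)\ge\kappa v(z)$. If $v(y)>0$, then $f_3(c)\ne0$, so $v(P_3)\ge\kappa v(y)$.
\item If $c$ is on $x=0$ and is not a vertex, then $v(y)=v(z)=0$ and $f_2(c)\ne0$, so $v(P_2)\ge\kappa v(x)$.
\item If $c=(0{:}1{:}0)$, take $t\in\{x,z\}$ with the larger order. Every monomial of $p_2$ has degree $\ge a_2\ge2\kappa$ in $x,z$. So those divisible by $t^\kappa$ have order at least $\kappa(v(x)+v(z))$. As $f_3(c)\ne0$, we get $v(P_3)=v(p_2)\ge\kappa(v(x)+v(z))$.
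\item The case $c=(0{:}0{:}1)$ is symmetric to the previous one.
\end{itemize}
This proves \eqref{eq:local}. Summing over all points gives $(\delta_2+\delta_3)\deg F\ge3\kappa\deg F$, a contradiction.
\end{proof}

\subsection{Other realizations}

\begin{proposition}\label{prop:transport}
If $9s<4N-3$, then $\mdr(\cC')\le s$ for every arrangement $\cC'$ with $L(\cC')\cong L(\cC)$.
\end{proposition}
\begin{proof}
We have $\sum|B_i|\ge N-3>9D/4$, so $\kappa>D/4$. By Proposition~\ref{prop:constant} we may assume that $P_1$ is constant. Then every point where a line of $A_2$ meets a line of $A_3$ lies on a line of $A_1$. Together with \eqref{eq:popular} this gives $A_1^{-1}=A_2A_3$.

\emph{A large subgroup.} Let $H\subset\CC^*$ be the stabilizer of $A_2A_3$, of order $e$. Put $C_1=A_1$, $C_2=A_2H$ and $C_3=A_3H$. These sets are unions of cosets of $H$, and
\begin{equation}\label{eq:hull}
B_i\subseteq C_i,\qquad C_2C_3=C_1^{-1},\qquad|C_1|\le D .
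\end{equation}
Kneser's theorem \cite{Kne53} states that $|A_2A_3|\ge|A_2H|+|A_3H|-|H|$. So the numbers $\nu_i=|C_i\setminus B_i|$ satisfy
\[
\nu_1+\nu_2+\nu_3<2|C_1|+e-\tfrac94|C_1|=e-\tfrac14|C_1| .
\]
If $|C_1|\ge2e$, this sum is less than $e/2$. If $|C_1|=e$, it is less than $3e/4$, and each $C_i$ is a single coset. In that case \eqref{eq:hull} holds for every ordering of the indices, and we renumber so that $\nu_1$ is the smallest. In both cases
\begin{equation}\label{eq:holes}
2\nu_1+\nu_2+\nu_3<e .
\end{equation}

\emph{Closure.} In $\cC'$ the lines corresponding to $B_1,B_2,B_3$ again belong to three pencils with distinct centres, and each of these lines contains only one centre. The lines of the three pencils that contain only one centre can be parametrized by an abelian group $G$, written additively, so that three of them are concurrent if and only if their parameters add up to zero. Here $G\cong\CC$ if the centres are collinear, and $G\cong\CC^*$ otherwise. Let $\varphi_i\colon B_i\to G$ give the parameters. We claim that for $b,b'\in B_2$ and $c,c'\in B_3$,
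\begin{equation}\label{eq:closure}
bc=b'c'\quad\Longrightarrow\quad\varphi_2(b)+\varphi_3(c)=\varphi_2(b')+\varphi_3(c').
\end{equation}
This is an instance of the Reidemeister closure condition for a web. By \eqref{eq:holes} there is $u\in H$ with
\[
bu\in B_2,\qquad c'u\in B_3,\qquad(bc'u)^{-1}\in B_1,\qquad(b'c'u)^{-1}\in B_1 .
\]
The line $(bc'u)^{-1}$ of $B_1$ passes through the points $(b,c'u)$ and $(bu,c')$. The line $(b'c'u)^{-1}=(bcu)^{-1}$ passes through $(b',c'u)$ and $(bu,c)$. These incidences hold in $\cC'$ as well, so
\[
\varphi_2(b)+\varphi_3(c'u)=\varphi_2(bu)+\varphi_3(c'),\qquad
\varphi_2(b')+\varphi_3(c'u)=\varphi_2(bu)+\varphi_3(c).
\]
Subtracting gives \eqref{eq:closure}.

\emph{The derivation.} By \eqref{eq:closure}, the line of the first pencil of $\cC'$ through the point indexed by $(b,c)$ depends only on $(bc)^{-1}\in C_1$. If $(bc)^{-1}\in B_1$, it is the corresponding line of $\cC'$. So there is a set of at most $|C_1|\le D$ lines of the first pencil which includes those indexed by $B_1$ and covers the grid cut out by the other two pencils. Let $f$ be the product of their equations.

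Choose affine coordinates in which the lines indexed by $B_2$ and $B_3$ are given by $g(x)=0$ and $h(y)=0$, and the first pencil is $y/x=\mathrm{const}$ or $x+y=\mathrm{const}$. Since $f$ vanishes on the grid, division by $g$ and $h$ gives $f=gU+hV$, with both terms of degree $\le D$. In the first case the field $x\,gU\,\partial_x-y\,hV\,\partial_y$ is tangent to all these lines and to the three sides. In the second case $\cC'$ has no line joining two centres, since such a line would contain the third, and the field $gU\partial_x+hV\partial_y$ is tangent to $\cC'$. Both fields have degree at most $D+1=s$.
\end{proof}

\begin{lemma}\label{lem:real}
The arrangement $\cC$ is not defined over $\mathbb R$.
\end{lemma}
\begin{proof}
Otherwise we may take $B_i\subset\mathbb R^*$. Choose $u_1\in B_1$ of largest and $u_3\in B_3$ of smallest absolute value, and put $\tau=1/|u_1u_3|$. By \eqref{eq:popular} for $u_1$, at least $|B_2|+|B_3|-D$ elements of $B_2$ have absolute value $\le\tau$. By the same inequality for $u_3$, at least $|B_1|+|B_2|-D$ have absolute value $\ge\tau$. So at least $\sum|B_i|-2D\ge6$ elements of $B_2$ lie in $\{\pm\tau\}$, which is absurd.
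\end{proof}

%======================================================================
\section{Large pencils}\label{sec:heavy}
%======================================================================

We prove Theorem B by considering a sequence of arrangements with $d\to\infty$ and $k\le\rho_0d$. All of them satisfy the same condition among (H1)--(H4), with $n$ fixed. In the case of (H2) we let $\eps\to0$ along the sequence, and in the case of (H4) we assume $\rho_0\le\frac49$. We are given a core of each, with $N$ lines and a saturated derivation of degree $s\ge1$. By \eqref{eq:coresize}, $N\to\infty$, and after passing to a subsequence $s/N\to\rho\le\rho_0$. This setting remains in force until the end of \S\ref{sec:many}.

Let $Z$ be the set of $N$ points dual to the core. By \eqref{eq:basic}, every point of $Z$ is joined to the other points by at most $s+1$ lines, and a line contains at most $s+1$ points of $Z$. For a line $\ell$ spanned by $Z$ put $m_\ell=|\ell\cap Z|$.

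List these lines as $L_1,L_2,\dots$ by decreasing $m_\ell$. Passing to a subsequence, we may assume that $m_{L_j}/N\to\mu_j$ for every $j$. Put $\mu=\sum\mu_j\le1$. If only finitely many $\mu_j$ are positive, let $J$ be their number. Otherwise let $J\le\log N$ tend to infinity so slowly that $\sum_{j\le J}|m_{L_j}/N-\mu_j|\to0$. We call $L_1,\dots,L_J$ \emph{heavy} and all other lines \emph{light}. A light line contains $o(N)$ points of $Z$, uniformly.

Let $Z_0$ be the set of points of $Z$ on no heavy line. For $1\le j\le J$, let $Z_j$ be the set of those on $L_j$ and on no other heavy line. At most $J^2$ points are left over, and $|Z_0|/N\to1-\mu$. These sets can be transported to any realization of the lattice. We use two remarks repeatedly.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item \emph{A family of $o(N^2)$ light lines has $\sum m_\ell^2=o(N^2)$.} Indeed, by (I1) the light lines with $m_\ell>C$ contribute $O(N^2/C)+o(N^2)$, for every $C$. We call such a family \emph{negligible}.
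\item \emph{To show that a family of light lines with a bounded number of marked points is negligible, we may assume that the $i$-th marked point lies in $Z_{j_i}$, for fixed indices $j_i\ge0$.} Indeed, for fixed $J'$, the points outside $Z_0\cup\dots\cup Z_{J'}$ lie on at most $(\sum_{j>J'}\mu_j+o(1))N^2$ spanned lines.
\end{enumerate}
Two points of $Z$ on a light line never belong to the same $Z_j$ with $j\ge1$.

The next statement is proved in \S\ref{sec:height}.

\begin{proposition}\label{prop:height}
Under \textup{(H4)}, the light lines with at least five points of $Z$ are negligible. So are the light lines with four points of $Z$ that are not all in $Z_0$.
\end{proposition}

\begin{proposition}\label{prop:mu}
Under each of \textup{(H1)--(H4)} we have $\mu=1$.
\end{proposition}
\begin{proof}
Suppose that $\lambda=1-\mu>0$. By Lemma~\ref{lem:elekes} and (R2),
\begin{equation}\label{eq:mixed}
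\text{the lines with a point in $Z_0$ and two points in $Z\setminus Z_0$ are negligible.}
\end{equation}
Let $I$ be the number of incidences between $Z_0$ and the spanned lines. Then $I\le(\lambda\rho+o(1))N^2$.

\emph{Case (H1).} By \eqref{eq:mixed} and (R1), $I\ge(\lambda\mu-o(1))N^2$, so $\mu\le\rho$. On the other hand, the core omits only $k-s$ lines. So $n$ lines contain at least
\[
d/2-(k-s)\ge s+(\tfrac12-\rho_0)N
\]
points of $Z$. Hence $\mu>\rho$, a contradiction.

\emph{Cases (H2) and (H3).} We claim that the lines that meet $Z_0$ and have $m_\ell\ge4$ are negligible. By (R1) this gives $I\ge(\lambda/2-o(1))N^2$, contradicting $\rho<\frac12$. Under (H2) the claim is clear.

Under (H3), pass to the realization in which $Z$ lies on a curve $\Gamma$ of degree $\le n$. The linear components of $\Gamma$ contain $o(N)$ points of $Z_0$. So it suffices to count lines $\ell\not\subset\Gamma$ with distinct points $x_i\in Z\cap\Gamma_i$, $1\le i\le4$, where the $\Gamma_i$ are given components of $\Gamma$ and $\deg\Gamma_1\ge2$. By (I4) there are $o(N^2)$ of them, unless $\Gamma_1\cup\Gamma_i\cup\Gamma_j$ is a cubic for all $2\le i<j\le4$. But then $\Gamma_1\cup\dots\cup\Gamma_4$ is a cubic, and it meets $\ell$ in at most three points.

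\emph{Case (H4).} By \eqref{eq:mixed} and Proposition~\ref{prop:height}, outside a negligible family every spanned line meeting $Z_0$ is of one of two kinds. Either it has at most four points, all in $Z_0$, or it has one point outside $Z_0$ and one or two points in $Z_0$.

Let $\gamma N^2$ be the number of three-point lines of the second kind. We may assume that $\gamma$ converges, and we omit terms $o(1)$. Counting pairs gives $2\gamma\le\lambda\mu$. The lines of the first kind contain $(\lambda^2-2\gamma)N^2$ ordered pairs. For $2\le m\le4$ we have $(m-2)^2\le m(m-1)/3\le m$.

First, $I/N^2\ge\lambda\mu+(\lambda^2-2\gamma)/3\ge\lambda(1+\mu)/3$. Since $\rho\le\frac49$, this gives $\mu\le\frac13$.

Second, apply Lemma~\ref{lem:BS} with $t=\frac12$ to the lines dual to $Z_0$. Its right side is $o(N^2)$, so $\lambda/2\le\rho$. This gives $\mu\ge\frac19$.

Third, apply Lemma~\ref{lem:BS} with $t=1$ to the whole core. The lines disjoint from $Z_0$ contribute at most $|Z\setminus Z_0|^2$ to the right side. Therefore
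\[
\frac{150}{486}=\Bigl(\frac59\Bigr)^2\le(1-\rho)^2\le\mu^2+\gamma+\frac{\lambda^2-2\gamma}3\le\mu^2+\frac{\lambda^2}3+\frac{\lambda\mu}6=\frac{7\mu^2-3\mu+2}6 .
\]
The last expression is convex in $\mu$. It equals $\frac{142}{486}$ at $\mu=\frac19$ and $\frac{144}{486}$ at $\mu=\frac13$. This is a contradiction.
\end{proof}

%======================================================================
\section{Bounded height}\label{sec:height}
%======================================================================

For $0\ne x\in\CC^3$ let $\Pi_x$ be the orthogonal projection onto $\CC x$. Hermitian matrices carry the inner product $\langle A,B\rangle=\operatorname{tr}(AB)$. We need a quantitative form of the radial isotropic position of Barthe and Forster \cite{Bar98,For02}. Rescaling a configuration and then estimating a Gram matrix is a familiar method for Sylvester--Gallai problems; see \cite{DSW14}.

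\begin{lemma}\label{lem:isotropic}
Let $0<\tau<1$, and let $x,y,z$ be independent unit vectors of $\CC^3$ with the same finitely supported distribution. Suppose that
\[
\Pr\bigl(|\det(x,y,z)|<\tau\bigr)\le\tfrac18,\qquad\Pr\bigl(\|x\wedge y\|<\tau\bigr)\le\tfrac1{16}.
\]
Then there is $g\in SL_3(\CC)$ with operator norm at most $(3/\tau)^4$ and $\EE\,\Pi_{gx}=\frac13\mathrm{Id}$.
\end{lemma}
\begin{proof}
Put $\Phi(g)=\EE\log\|gx\|$. Let $e^{b_1}\ge e^{b_2}\ge e^{b_3}$ be the singular values of $g$, so that $\sum b_i=0$ and $\|gx\|^2=\sum e^{2b_i}|\xi_i|^2$ in suitable orthonormal coordinates $\xi_i$.

Three unit vectors with $|\xi_1|<\tau/3$ have determinant less than $\tau$ in absolute value. So this event has probability at most $\frac12$. Two unit vectors with $|\xi_1|,|\xi_2|<\tau/3$ satisfy $\|x\wedge y\|<\tau$. So that event has probability at most $\frac14$. It follows that
\[
\Phi(g)\ge\tfrac12b_1+\tfrac14b_2+\tfrac14b_3+\log(\tau/3)=\tfrac14b_1+\log(\tau/3).
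\]
Since $\Phi(1)=0$, the function $\Phi$ attains its minimum at some $g$ with $e^{b_1}\le(3/\tau)^4$. Differentiating $\Phi(e^{tA}g)$ at $t=0$ gives $\langle A,\EE\,\Pi_{gx}\rangle=0$ for every traceless Hermitian $A$.
\end{proof}

The second lemma is a version of the standard spectral proof of the strong regularity lemma; compare \cite{Sze11}. For a partition $\cP$ of $Z$ and a function $\Psi$ on $Z$, let $\overline\Psi(x)$ be the mean of $\Psi$ on the part containing $x$.

\begin{lemma}\label{lem:regular}
For every $\eta>0$ there is $C$ with the following property. Let $\Psi$ map $Z$ to the unit ball of a Euclidean space. Then any partition of $Z$ into at most six parts has a refinement $\cP$ with $|\cP|\le C$ such that, for every family of at most $|\cP|^5$ operators $T$ of norm $\le1$, all but $\eta N^2$ pairs $(x,y)\in Z^2$ satisfy
\[
\max_T\bigl|\langle\Psi(x),T\Psi(y)\rangle-\langle\overline\Psi(x),T\overline\Psi(y)\rangle\bigr|\le\eta .
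\]
\end{lemma}
\begin{proof}
Put $\zeta=\eta^2/6$. The operator $\EE_x\,\Psi(x)\otimes\Psi(x)$ has eigenvalues $\beta_1\ge\beta_2\ge\dots\ge0$ with sum $\le1$; we extend the list by zeros. Let $c(M)$ be six times the number of sets of diameter $\le\zeta$ needed to cover the unit ball of $\mathbb R^M$. Define $M_0=1$, and choose $M_{i+1}>M_i$ with $c(M_i)^5/\sqrt{M_{i+1}}\le\zeta$. For some $i\le\zeta^{-2}$, the eigenvalues with index in $(M_i,M_{i+1}]$ have sum $\le\zeta^2$.

Write $\Psi=\Psi_1+\Psi_2+\Psi_3$, where the summands are the components along the eigenvectors of index $\le M_i$, in $(M_i,M_{i+1}]$, and $>M_{i+1}$. Choose a refinement $\cP$ with at most $c(M_i)$ parts, on each of which $\Psi_1$ varies by at most $\zeta$. Then
\[
\|\Psi_1-\overline\Psi_1\|\le\zeta,\qquad\EE\|\Psi_2-\overline\Psi_2\|^2\le\zeta^2,\qquad\EE\langle\Psi_3-\overline\Psi_3,v\rangle^2\le\|v\|^2/M_{i+1}
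\]
for every vector $v$. The difference in the statement equals
\[
\langle(\Psi-\overline\Psi)(x),T\Psi(y)\rangle+\langle T^*\overline\Psi(x),(\Psi-\overline\Psi)(y)\rangle .
\]
For the terms with $\Psi_3$, bound the maximum over $T$ by the sum over $T$. The mean over $(x,y)$ of the maximum in the statement is then at most $2(2\zeta+|\cP|^5/\sqrt{M_{i+1}})\le\eta^2$. Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
Work in the realization given by (H4), defined over a number field $K$. Let $\Sigma$ be the set of embeddings $K\to\CC$, with the uniform probability measure. For $x\in Z$ let $x^\sigma$ be a unit vector representing $\sigma(x)$. If $x\ne y$, and if $x,y,z$ are not collinear, respectively, the product formula gives
\begin{equation}\label{eq:liouville}
\EE_\sigma\bigl[-\log\|x^\sigma\wedge y^\sigma\|\bigr]\le C_0,\qquad\EE_\sigma\bigl[-\log|\det(x^\sigma,y^\sigma,z^\sigma)|\bigr]\le C_0,
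\end{equation}
with $C_0=3n+\frac32\log3$. Both integrands are nonnegative. Put $\tau=e^{-128C_0}$. By compactness there is a finite set $\cG\subset SL_3(\CC)$, depending only on $n$, such that every $g\in SL_3(\CC)$ of norm $\le(3/\tau)^4$ admits $g'\in\cG$ with $\|\Pi_{gx}-\Pi_{g'x}\|\le\frac1{20}$ for all $x$.

Suppose that the proposition fails. By (R2), along a subsequence there are $\delta N^2$ light lines, with $\delta>0$ fixed, each carrying a tuple of distinct points $(x_1,\dots,x_q)\in Z_{j_1}\times\dots\times Z_{j_q}$. Here the indices are fixed, the nonzero ones are distinct, and either $q=5$, or $q=4$ and $j_1\ge1$.

Define
\[
\Psi(x)=\bigl(\Pi_{gx^\sigma}\bigr)_{(\sigma,g)\in\Sigma\times\cG},
\]
with the inner product averaged over $\Sigma\times\cG$, so that $\|\Psi(x)\|=1$. Fix $\eta<\min\{\delta/2,\,1/(400|\cG|)\}$. Apply Lemma~\ref{lem:regular} to the partition formed by the sets $Z_{j_i}$ and the rest of $Z$, and let $\cP$ be the refinement. A \emph{box} is a product $U_1\times\dots\times U_q$ of parts $U_i\subseteq Z_{j_i}$ with $|U_i|\ge\eta N/|\cP|$. The smaller parts cover at most $\eta N$ points, so all but $\eta N^2$ of our tuples lie in a box.

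\emph{An operator for each box.} Given a box, choose a random point by first choosing $i$, and then a point of $U_i$, both uniformly. Two independent random points coincide with probability $o(1)$. The lines $L_{j_i}$ with $j_i\ge1$ have measure $1/q$, and every other line has measure $o(1)$. So three independent random points are collinear with probability at most $q^{-2}+o(1)\le\frac1{16}+o(1)$.

By \eqref{eq:liouville} and Markov's inequality, for a given non-collinear triple the set of $\sigma$ with $|\det(x^\sigma,y^\sigma,z^\sigma)|<\tau$ has measure at most $\frac1{128}$. Hence, for at least three quarters of the embeddings $\sigma$, a random triple is non-collinear and has such a small determinant with probability at most $\frac1{32}$. The same holds for pairs. So for large $N$ there is a set $\Sigma'\subseteq\Sigma$ of measure $\ge\frac12$ on which Lemma~\ref{lem:isotropic} applies to the random vector $x^\sigma$.

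For $\sigma\in\Sigma'$ we thus obtain $g_\sigma\in\cG$ such that the matrices $R_i^\sigma=\EE_{x\in U_i}\Pi_{g_\sigma x^\sigma}$ satisfy
\begin{equation}\label{eq:balanced}
\Bigl\|\frac1q\sum_iR_i^\sigma-\frac13\mathrm{Id}\Bigr\|\le\frac1{20}.
\end{equation}
Let $T$ be the orthogonal projection onto the coordinates $(\sigma,g_\sigma)$, $\sigma\in\Sigma'$.

\emph{A good tuple.} There are at most $|\cP|^5$ boxes, and a pair of distinct points belongs to at most one of our tuples. Since $2\eta<\delta$, Lemma~\ref{lem:regular} gives a tuple $(x_1,\dots,x_q)$ in a box such that, for the operator $T$ of that box,
\begin{equation}\label{eq:close}
\sum_{i\ne j}\Bigl(\langle\Psi(x_i),T\Psi(x_j)\rangle-\langle\overline\Psi(x_i),T\overline\Psi(x_j)\rangle\Bigr)\le20\eta .
\end{equation}

\emph{The contradiction.} Fix $\sigma\in\Sigma'$, and write $\Pi_i=\Pi_{g_\sigma x_i^\sigma}$ and $R_i=R_i^\sigma$. The points $x_i$ are collinear, so $\sum\Pi_i$ has rank $\le2$ and trace $q$. Hence
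\[
\sum_{i\ne j}\langle\Pi_i,\Pi_j\rangle=\Bigl\|\sum\Pi_i\Bigr\|^2-q\ge\frac{q^2}2-q .
\]
This bound is $\frac{15}2$ for $q=5$ and $4$ for $q=4$. On the other hand, the matrix in \eqref{eq:balanced} is traceless, so
\[
\sum_{i\ne j}\langle R_i,R_j\rangle\le q^2\Bigl(\frac13+\frac1{400}\Bigr)-\sum_i\|R_i\|^2 .
\]
Each $R_i$ has trace $1$, so $\|R_i\|^2\ge\frac13$. If $q=4$, then $U_1$ lies on a line, so $R_1$ has rank $\le2$ and $\|R_1\|^2\ge\frac12$. The second sum is therefore at most $\frac{20}3+\frac1{16}$ for $q=5$, and at most $\frac{23}6+\frac1{25}$ for $q=4$.

In both cases the first sum exceeds the second by more than $\frac18$. Averaging over $\Sigma\times\cG$, we find that the left side of \eqref{eq:close} is at least $1/(16|\cG|)>20\eta$.
\end{proof}

%======================================================================
\section{From many pencils to three}\label{sec:many}
%======================================================================

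From now on we only use that $\mu=1$ and $\rho<\frac12$. Sum--product obstructions for several pencils go back to Chang and Solymosi \cite{CS07}. For Sylvester--Gallai configurations on a curve of bounded degree, a related reduction was carried out by Cohen \cite{Coh25}. We write $a\gtrsim b$ for $a\ge b-o(N)$.

\begin{proposition}\label{prop:three}
For large $N$, the set $Z$ is contained in three non-concurrent lines.
\end{proposition}
\begin{proof}
\emph{Step 1: one group at each point.} The set $Z^*=Z_1\cup\dots\cup Z_J$ has $N-o(N)$ points. For $x\in Z^*$ let $L(x)$ be its heavy line. If $x,y,z$ are distinct points of $Z^*$ on a light line, their \emph{type at $x$} is the set $\{L(x)\cap L(y),\,L(x)\cap L(z)\}$. Let $t_F(x)$ be the number of pairs $(y,z)$ of type $F$ at $x$. Summing Lemma~\ref{lem:twogroups} over the choices of heavy lines gives
\[
\sum_x\sum_{F\ne F'}t_F(x)t_{F'}(x)=O(J^5N^{2.9}).
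\]
Let $F(x)$ maximize $t_F(x)$; if all these numbers vanish, let $F(x)$ be any two points of $L(x)$. Then $\sum_x\sum_{F\ne F(x)}t_F(x)^2=O(J^5N^{2.9})$. Since $J\le\log N$, Cauchy--Schwarz gives $\sum_x\sum_{F\ne F(x)}t_F(x)=o(N^2)$.

Call a light line \emph{regular} if every triple of points of $Z^*$ on it has type $F(x)$ at each of its points $x$. We have just shown that the other light lines are negligible. By (R1) there is a set $Y\subseteq Z^*$ of $N-o(N)$ points, each of which is joined by irregular light lines to $o(N)$ points, uniformly.

Two points $x,y\in Y$ on different heavy lines are \emph{linked} if the line $xy$ is regular and contains a third point of $Y$. In that case
\begin{equation}\label{eq:linked}
L(x)\cap L(y)\in F(x)\cap F(y),\qquad|F(x)|=|F(y)| .
\end{equation}
All but $o(N)$ of the points of $Y\setminus L(x)$ that are not linked to $x$ are joined to $x$ by a line with no third point of $Y$.

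Call a heavy line \emph{occupied} if it meets $Y$. The occupied lines are not concurrent, since otherwise $|Y|\le2s+J+2$ by Lemma~\ref{lem:collinear}.

\emph{Step 2: $|F(x)|=2$ for all $x\in Y$.} Suppose that $F(x)=\{o\}$. Put $Y'=\{y\in Y:F(y)=\{o\}\}$ and $Y''=Y\setminus Y'$. By \eqref{eq:linked}, no point of $Y'$ is linked to a point of $Y''$. Counting the lines through $x$ gives $s\gtrsim|Y''\setminus L(x)|$.

Now take $y\in Y$ with $o\notin L(y)$. Then $y\in Y''$, and $L(y)$ is disjoint from $Y'$. The points of $Y''\cap L(x)$ lie on different lines through $y$, and all but $o(N)$ points of $Y'$ give one further line each. So $s\gtrsim|Y''\cap L(x)|+|Y'|$. Adding the two inequalities gives $2s\gtrsim N$, a contradiction.

\emph{Step 3: exactly three lines are occupied.} A regular line contains at most three points of $Y$. Indeed, if it contained $x$ and three other points, their heavy lines would meet $L(x)$ in three distinct points of $F(x)$. Let $u(x)$ be the number of points of $Y\setminus L(x)$ not linked to $x$. Counting the lines through $x$ gives $2s\gtrsim N-|Y\cap L(x)|+u(x)$, so $u(x)<|Y\cap L(x)|$. Consequently:
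\begin{equation}\label{eq:reach}
\text{$x$ is linked to a point of every heavy line $L\ne L(x)$ with $|Y\cap L|\ge|Y\cap L(x)|$.}
\end{equation}

Suppose that at least four lines are occupied. Let $L$ be one with the fewest points of $Y$, and let $L'$ be one with the fewest among the rest. Take $x\in Y\cap L$. By \eqref{eq:reach}, $x$ is linked to some $y\in L'$. Let $L''$ be the heavy line of the third point of $Y$ on $xy$, and put $o=L\cap L'$. Then
\[
F(x)=\{o,L\cap L''\},\qquad F(y)=\{o,L'\cap L''\},\qquad o\notin L''.
\]
By \eqref{eq:reach} and \eqref{eq:linked}, any further occupied line meets both $F(x)$ and $F(y)$. As it differs from $L''$, it passes through $o$. So all occupied lines except $L''$ pass through $o$.

Let $M_1,M_2,M_3$ be three of them, and put $w_i=M_i\cap L''$ and $b=|Y\cap L''|$. By Step 2, every regular line with three points of $Y$ has one of them on $L''$. Hence the points of $Y\setminus(M_i\cup L'')$, with $o(N)$ exceptions, lie on different lines through a given point $z\in Y\cap M_i$. A point $p\in Y\cap L''$ with $w_i\notin F(p)$ is not linked to $z$. Therefore
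\[
s\gtrsim N-b-|Y\cap M_i|+\bigl|\{p\in Y\cap L'':w_i\notin F(p)\}\bigr| .
\]
Each $F(p)$ omits at least one of $w_1,w_2,w_3$. Summing over $i$ gives $3s\gtrsim2(N-b)+b$. Since also $s+1\ge b$, we get $4s\gtrsim2N$, a contradiction.

So the occupied lines are three non-concurrent lines. Every $L_j$ with $\mu_j>0$ is occupied for large $N$, so $J=3$.

\emph{Step 4: there are no other points.} Suppose that $z\in Z$ is not on $L_1\cup L_2\cup L_3$. At most $s+1$ lines through $z$ cover $Z_1\cup Z_2\cup Z_3$, and each contains at most one point of each $Z_i$. After renumbering, the projection $\pi\colon L_1\to L_2$ from $z$ therefore maps at least $N/9$ points of $Z_1$ into $Z_2$.

Every point of $Z_1$ is collinear with at least $|Z_2|+|Z_3|-(s+1)\gtrsim N-2s$ pairs in $Z_2\times Z_3$. Similarly, every point of $Z_2$ is collinear with $\gtrsim N-2s$ pairs in $Z_1\times Z_3$.

Put $v_{ij}=L_i\cap L_j$. Let $S_1$ be the set of projections $L_1\to L_2$ from points of $Z_3$. Let $S_2$ be the set of maps $\sigma\pi$, where $\sigma\colon L_2\to L_1$ is the projection from a point of $Z_3$. These sets lie in cosets of $T_{F_1}$ and $T_{F_2}$, where
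\[
F_1=\{v_{12},v_{13}\},\qquad F_2=\{v_{12},\pi^{-1}(v_{23})\}.
\]
We have $F_1\ne F_2$ because $z\notin L_3$. With $X_1=Z_2$ and $X_2=Z_1$, the sum in Lemma~\ref{lem:twogroups} is at least $\frac N9(N-2s-o(N))^2$. This contradicts that lemma.
\end{proof}

%======================================================================
\section{Proofs of Theorems A, B and C}
%======================================================================

\begin{proof}[Proof of Theorem B]
A core with $s=0$ is a pencil. If the theorem failed for one of the four conditions, there would be a sequence as in \S\ref{sec:heavy} none of whose cores is triangular. This contradicts Propositions~\ref{prop:mu} and~\ref{prop:three}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\eps$ from Theorem B with $\rho_0=\frac49$. We may assume that $k(\cA)\le k(\cB)$. For large $d$ we have $k(\cA)=\mdr(\cA)=r$. Let $\cC$ and $\cC'$ be as in Lemma~\ref{lem:core}. Then $9s<4N-3$ and $N\ge d/2$, so $N\ge2s+7$ for large $d$.

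If $s=0$, then $\cC'$ is a pencil and $\mdr(\cC')=0$. If $s\ge1$, then $\cC$ is not a pencil, by \eqref{eq:basic}. So it is triangular by Theorem B, and $\mdr(\cC')\le s$ by Proposition~\ref{prop:transport}. In both cases Lemma~\ref{lem:core} gives $k(\cB)\le\mdr(\cB)\le r=k(\cA)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(a) The second Chern class $c_2$ of the logarithmic bundle depends only on the lattice. It satisfies $c_2\ge k(d-1-k)$, with equality exactly for free arrangements \cite[Prop.~2.2 and its proof]{AS16}. Here $c_2=d_1d_2$ and $d=d_1+d_2+1$. So the free realization has $k=d_1$, and a non-free realization $\cB$ would have $k(\cB)\le d_1-1$. The inequality $5d_1<4d_2+10$ is equivalent to $9(d_1-1)<4d-3$. Theorem A then excludes $\cB$.

(b) Let $r=k(\cA)$. By Theorem B, \eqref{eq:basic} and Lemma~\ref{lem:real}, a core of $\cA$ has $s=0$ when $d$ is large. So it is a pencil of $d-r$ lines, and $m\ge d-r>r+1$.

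Let $\cB$ have the same lattice, and put $r'=\mdr(\cB)$. Multiplying the constant derivation of a pencil of $m$ lines by the equations of the other lines gives $r'\le d-m\le r$. A core of $\cB$, defined by a derivation of degree $s'$, contains at least $m-(r'-s')>s'+1$ concurrent lines. So $s'=0$ by \eqref{eq:basic}. The core is then a pencil of $d-r'$ lines, whence $r'\ge d-m$. Thus $k(\cB)=r'=d-m$.
\end{proof}

%======================================================================
\section{Remarks and questions}\label{sec:remarks}
%======================================================================

\begin{question}\label{q:all}
Does the lattice determine $k$ whenever one of its realizations has $9k<4d-3$, with no further hypothesis?
\end{question}

The conditions (H1)--(H4) enter only through Proposition~\ref{prop:mu}. For large $d$, a positive answer would follow if one could exclude sequences of cores with $\rho\le\frac49$ and $\mu<1$. The proof of that proposition shows what such cores would look like. They would have $\mu\le\rho$, so that at least $\frac59-o(1)$ of their lines lie in no large pencil. They would have quadratically many points of multiplicity $\ge4$. And in every realization, both the height and the degree of a curve through the dual points would tend to infinity.

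\begin{remark}
Proposition~\ref{prop:height} is false without a bound on the height. The grid $\{1,\dots,M\}^2$ has $N=M^2$ points, at most $\sqrt N$ on a line, and spans quadratically many lines with at least five points. An answer to Question~\ref{q:all} must therefore treat sets of this kind by a different argument.
\end{remark}

\begin{remark}
Our results are asymptotic in $d$. They do not decide whether the lattice always determines $k$ for the values $d=22,\dots,28$, $32,\dots,36$, $44$ and $52$, which remain open after \cite{AS20,AAS26}.
\end{remark}

\end{document}
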